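\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Second moments and projections of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Hochman and Shmerkin: if
$\log m/\log n$ is irrational, the product of a $\times m$-invariant measure
and a $\times n$-invariant measure loses no more dimension than it must under
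any projection other than the two coordinate ones. This includes Furstenberg's
sumset conjecture. No ergodicity is assumed. We show that, off a set of small
mass, an invariant measure is dominated by a Bernoulli measure up to a small
power of the scale. Such domination preserves second moment bounds, and for
Bernoulli measures the bound we need follows from the Cauchy--Schwarz
inequality and the equidistribution of an irrational rotation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}

Write $\dim$ for Hausdorff dimension and let
\[
\pi_t(x,y)=x+ty .
\]
Up to a similarity of the range, the maps $\pi_t$ with $t\neq0$ are exactly the
orthogonal projections of the plane onto lines other than the axes. By
Marstrand's theorem, a Borel set $E\subseteq\RR^2$ satisfies
$\dim\pi_tE=\min\{1,\dim E\}$ for almost every $t$. Furstenberg conjectured
that this holds for \emph{every} $t\neq0$ when $E=X\times Y$ and the closed
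sets $X,Y\subseteq[0,1]$ are invariant under $T_2$ and $T_3$, where
$T_mx=mx\bmod1$.

Peres and Shmerkin \cite{PS} treated self-similar $X$ and $Y$, and Nazarov,
Peres and Shmerkin \cite{NPS} computed the correlation dimension of the
projections of products of central Cantor measures. The conjecture was settled
by Hochman and Shmerkin \cite{HS}, who deduced it from a stronger theorem about
invariant measures. Their proof associates a CP-chain to the product measure,
and uses local entropy averages to show that the dimension of projections is
semicontinuous for such chains.

Other proofs have appeared since. Glasscock, Moreira and Richter \cite{GMR}
gave a combinatorial proof of the statement for sets, based on a discrete
Marstrand theorem and a regularity theorem for subtrees. The statement for sets
also follows from the solution of Furstenberg's intersection conjecture
\cite{Shmerkin,Wu}; see also \cite{Austin}. For measures, Jordan and Rapaport
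\cite{JR} found a second proof. It relies on Shmerkin's theorem on $L^q$
dimensions for large $q$ \cite{Shmerkin}, and through it on an inverse theorem
from additive combinatorics.

\subsection{Results}

The purpose of this note is to prove the theorem for measures using only
textbook ergodic theory. For a Borel probability measure $\eta$, let
$\dim_*\eta=\inf\{\dim E:\eta(E)>0\}$. Exact dimension is recalled in
Section~\ref{sec:notation}.

\begin{thm}[{Hochman--Shmerkin \cite[Theorem 1.3]{HS}}]\label{thm:main}
Suppose that the integers $m,n\geq2$ are not powers of a common integer, that
is, $\log m/\log n\notin\mathbb{Q}$. Let $\mu$ be a $T_m$-invariant and $\nu$ a
$T_n$-invariant Borel probability measure on $[0,1]$, and put
$\theta=\mu\times\nu$. Then
\[
\dim_*\pi_t\theta=\min\{1,\dim_*\theta\}\qquad\text{for every }t\neq0 .
\]
When $\mu$ and $\nu$ are exact dimensional, so is $\pi_t\theta$, and
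$\dim\pi_t\theta=\min\{1,\dim\theta\}$.
\end{thm}

We obtain this from a quantitative statement. The \emph{correlation integral}
of a finite measure $\eta$ on $\RR$ is
\[
C(\eta,r)=(\eta\times\eta)\{(z,z'):|z-z'|\leq r\}.
\]

\begin{thm}\label{thm:correlation}
Let $\theta$ be as above, let $0<s<\min\{1,\dim_*\theta\}$ and let $\e>0$.
There is a Borel set $G$ with $\theta(G)>1-\e$ such that, for every compact
$\Lambda\subseteq\RR\setminus\{0\}$,
\[
C\big(\pi_t(\theta|_G),r\big)=O(r^s)\qquad
\text{uniformly in }t\in\Lambda\text{ and }r>0 .
\]
\end{thm}

Furstenberg's conjecture follows, together with the uniform version proved in
\cite[Theorem~A]{GMR}. Below, $\HH^\sigma_\infty$ denotes Hausdorff content.

\begin{cor}\label{cor:sets}
Let $m,n$ be as above, and let $X,Y\subseteq[0,1]$ be non-empty closed sets
with $T_mX\subseteq X$ and $T_nY\subseteq Y$. Then for all $t\neq0$,
\[
\dim(X+tY)=\min\{1,\dim X+\dim Y\}=\min\{1,\dim(X\times Y)\}.
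\]
If $\sigma>0$ is smaller than this number, then $\HH^\sigma_\infty(X+tY)$ is
bounded away from $0$ for $t$ in any compact subset of $\RR\setminus\{0\}$.
\end{cor}

The general theory of CP-chains developed in \cite{HS} has several further
applications. We do not reprove that theory or those applications, and we use
none of them.

\subsection{Domination and second moments}

The proof has two independent parts. In the first we discard a set of small
mass, after which $\mu$ and $\nu$ are bounded at each scale $r$ by $O(r^{-\e})$
times Bernoulli measures in bases $m^L$ and $n^{L'}$. These Bernoulli measures
have Frostman exponents at least $\dim_*\mu$ and $\dim_*\nu$. A correlation
integral involves two copies of each factor, so passing to the Bernoulli
measures costs only $O(r^{-4\e})$. In the second part we bound the correlation
integrals of projections of a product of Bernoulli measures. They are
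submultiplicative along an irrational rotation of the slope, so a bound on
average over slopes gives a bound for each slope.

Both parts have close antecedents. Comparing an invariant measure with a
Bernoulli measure on long blocks is the idea of Jordan and Rapaport \cite{JR}.
They pair it with a bound on the mass of \emph{every} interval under the
projected Bernoulli measure, and this is what requires large $q$ and the depth
of \cite{Shmerkin}. The second part is the theorem of Nazarov, Peres and
Shmerkin \cite{NPS} in a form adapted to weighted digits; see \cite{GSSY} for
more general results of this type. The submultiplicativity is theirs, following
Peres and Solomyak \cite{PSol}, and its expression through convolutions appears
in \cite{Shmerkin}. The average over slopes is Kaufman's proof of Marstrand's
theorem \cite{Kaufman}.

Our contribution is to observe that $q=2$ is already enough for
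Theorem~\ref{thm:main}, and to give a brief proof of each part. The comparison
is made with a single Bernoulli measure and needs no ergodic decomposition. In
the second part, the inequality of arithmetic and geometric means at one fixed
block length replaces the subadditive ergodic theorems of Kingman and Furman
used in \cite{NPS}.

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes notation and states the classical results that
we quote. Section~\ref{sec:correlation} contains two standard lemmas on
correlation integrals. The two parts of the argument occupy
Sections~\ref{sec:domination} and~\ref{sec:bernoulli}, and they are combined in
Section~\ref{sec:proofs}.

\section{General notation and conventions}\label{sec:notation}

We use the sup norm on $\RR^2$, and $B_r(z)$ is a closed ball. The restriction
$\eta|_G$ is not normalized. For $x\in[0,1)$, let $\DD_q(x)$ be the interval
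$[i/q,(i+1)/q)$ containing $x$. An \emph{$M$-adic interval} is one of the form
$\DD_{M^k}(x)$ with $k\geq0$. Since $T_m^{-1}\{1\}$ is empty, $T_m$-invariant
measures are carried by $[0,1)$. For $E\subseteq\RR$, the content
$\HH^\sigma_\infty(E)$ is the infimum of $\sum|I_i|^\sigma$ over countable
covers of $E$ by intervals of positive length.

The lower and upper local dimensions $\underline{\dim}(\eta,z)$ and
$\overline{\dim}(\eta,z)$ are the lower and upper limits of
$\log\eta(B_r(z))/\log r$ as $r\to0$. If both equal the same constant almost
everywhere, then $\eta$ is \emph{exact dimensional} and the constant is written
$\dim\eta$. We shall use the formula
\begin{equation}\label{eq:local}
\dim_*\eta=\essinf_{z\sim\eta}\underline{\dim}(\eta,z),
\end{equation}
and the fact that $\overline{\dim}(\eta,z)\leq1$ almost everywhere when $\eta$
is a measure on the line \cite[Chapter 10]{Falconer}.

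Besides Birkhoff's theorem, we quote two results from ergodic theory.

\begin{thm}[{Shannon--McMillan--Breiman, see \cite[Chapter 2]{Parry}}]
\label{thm:smb}
Let $\mu$ be a $T_m$-invariant probability measure, not necessarily ergodic.
The functions
\[
h_k(x)=-\frac1k\log_m\mu(\DD_{m^k}(x))
\]
converge $\mu$-a.e.\ and in $L^1(\mu)$ to a $T_m$-invariant function $h=h^\mu$.
\end{thm}

We write $\alpha(\mu)=\essinf h^\mu$. A partition into $m^k$ sets has entropy
at most $k\log m$, so $\int h_k\,d\mu\leq1$ and hence $0\leq\alpha(\mu)\leq1$.

\begin{thm}[{Weyl, see \cite[Chapter 1]{KN}}]\label{thm:weyl}
If $\omega$ is irrational and $g$ is Riemann integrable on $[0,1]$, then
$\frac1j\sum_{i=0}^{j-1}g(u+i\omega\bmod1)\to\int_0^1g$ uniformly in $u$.
\end{thm}

\section{Correlation integrals and dimension}\label{sec:correlation}

The first lemma says that the difference of two independent samples is most
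concentrated at the origin, up to a constant.

\begin{lem}\label{lem:shift}
If $W,W'$ are independent real random variables with law $\eta$, then
\[
\PP(|W-W'-u|\leq r)\leq4\,C(\eta,r)\qquad\text{for all }u\in\RR,\ r>0 .
\]
\end{lem}

\begin{proof}
Let $I_i=[ir,(i+1)r)$. If $W\in I_i$, $W'\in I_j$ and $|W-W'-u|\leq r$, then
$|i-j-u/r|<2$, which leaves at most four values for $d=i-j$. For each of them,
Cauchy--Schwarz gives
$\sum_j\eta(I_{j+d})\eta(I_j)\leq\sum_j\eta(I_j)^2\leq C(\eta,r)$.
\end{proof}

The second is the usual energy method.

\begin{lem}\label{lem:energy}
Let $\eta$ be a measure on $\RR$ of mass at most $1$ with $C(\eta,r)\leq Kr^s$
for all $r>0$. If $0<\sigma<s$, then every Borel set $E$ satisfies
\[
\eta(E)^2\leq K'\,\HH^\sigma_\infty(E),
\]
where $K'$ depends only on $K,s,\sigma$. In particular, $\eta(E)>0$ implies
$\dim E\geq s$.
\end{lem}

\begin{proof}
The diagonal is $(\eta\times\eta)$-null. Splitting dyadically in $|z-z'|$, we
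find
\[
\iint|z-z'|^{-\sigma}\,d\eta(z)\,d\eta(z')
\leq1+\sum_{k\geq0}2^{(k+1)\sigma}K2^{-ks}=:K'.
\]
Given intervals $I_1,I_2,\ldots$ covering $E$, put
$E_i=I_i\setminus\bigcup_{j<i}I_j$. The sets $E_i\times E_i$ are disjoint, so
by Cauchy--Schwarz
\[
\eta(E)^2\leq\Big(\sum_i\eta(E_i)\Big)^2
\leq\sum_i\frac{\eta(E_i)^2}{|I_i|^\sigma}\cdot\sum_i|I_i|^\sigma
\leq K'\sum_i|I_i|^\sigma .\qedhere
\]
\end{proof}

\section{Dominating invariant measures by Bernoulli measures}
\label{sec:domination}

\begin{defn}
A \emph{Bernoulli measure in base $M$} is the law of
$\sum_{i\geq1}\xi_iM^{-i}$, where the digits $\xi_i\in\{0,\ldots,M-1\}$ are
independent and have a common distribution $(p_0,\ldots,p_{M-1})$. It has
\emph{exponent} $\alpha\geq0$ if $p_d\leq M^{-\alpha}$ for all $d$.
\end{defn}

\begin{prop}\label{prop:domination}
Let $\mu$ be a $T_m$-invariant probability measure and let $\e>0$. There exist
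$M=m^L$ with $L\geq1$, a Bernoulli measure $\widetilde\mu$ in base $M$ with
exponent $\alpha=\alpha(\mu)$, a Borel set $A$ with $\mu(A)>1-\e$, and a
constant $K$, such that
\[
\mu(A\cap I)\leq K|I|^{-\e}\,\widetilde\mu(\overline I)
\qquad\text{for every $M$-adic interval }I .
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:smb} we can choose $L$ so that $e=|h_L-h|$ satisfies
$\int e\,d\mu<\e^2$. Put $M=m^L$, and choose a probability vector $(p_d)$ with
\[
\min\Big\{\mu\big([\tfrac dM,\tfrac{d+1}M)\big),\,M^{-\alpha}\Big\}
\leq p_d\leq M^{-\alpha},\qquad 0\leq d<M .
\]
This is possible because the lower bounds add up to at most $1$ and the upper
bounds to $M^{1-\alpha}\geq1$. Let $\widetilde\mu$ be the corresponding
Bernoulli measure.

Since $\mu(\DD_M(x))=M^{-h_L(x)}$ and $\alpha\leq h(x)$, for $\mu$-a.e.\ $x$
the weight of the first base-$M$ digit of $x$ satisfies
\[
p_{\lfloor Mx\rfloor}\geq M^{-\max\{h_L(x),\alpha\}}\geq M^{-h(x)-e(x)} .
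\]
The map $T_M=T_m^L$ preserves $\mu$ and $h$, and shifts base-$M$ digits.
Multiplying the weights of the first $k$ digits therefore gives, almost
everywhere,
\[
\widetilde\mu\big(\overline{\DD_{M^k}(x)}\big)
\geq M^{-kh(x)-\sum_{i<k}e(T_M^ix)} .
\]
On the other hand, $\mu(\DD_{M^k}(x))=M^{-kh_{kL}(x)}$. Thus the ratio
$\rho_k(x)=\mu(\DD_{M^k}(x))/\widetilde\mu(\overline{\DD_{M^k}(x)})$ is finite
and obeys
\[
\frac1k\log_M\rho_k(x)\leq h(x)-h_{kL}(x)+\frac1k\sum_{i<k}e(T_M^ix).
\]
By Theorem~\ref{thm:smb} and Birkhoff's theorem, the right hand side converges
a.e.\ to a function $e^*\geq0$ with $\int e^*d\mu=\int e\,d\mu<\e^2$. By
Markov's inequality, $e^*<\e$ on a set of measure greater than $1-\e$. Almost
everywhere on this set, $\sup_kM^{-\e k}\rho_k<\infty$. Hence for large $K$ the
set
\[
A=\{x:\rho_k(x)\leq KM^{\e k}\text{ for all }k\geq0\}
\]
has measure greater than $1-\e$. An $M$-adic interval $I$ either misses $A$ or
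equals $\DD_{M^k}(x)$ for some $x\in A$, and in both cases the required
inequality holds.
\end{proof}

\section{Projections of products of Bernoulli measures}\label{sec:bernoulli}

In this section we prove the following version of the theorem of \cite{NPS}.

\begin{prop}\label{prop:bernoulli}
Let $\widetilde\mu,\widetilde\nu$ be Bernoulli measures in bases $M,N\geq2$
with exponents $\alpha,\beta$, and suppose $\log M/\log N\notin\mathbb{Q}$. If
$0<s<\min\{1,\alpha+\beta\}$ and $\Lambda\subseteq\RR\setminus\{0\}$ is
compact, then
\[
C\big(\pi_t(\widetilde\mu\times\widetilde\nu),r\big)=O(r^s)\qquad
\text{uniformly in }t\in\Lambda\text{ and }r>0 .
\]
\end{prop}

Let $U$ be the difference of two samples from $\widetilde\mu$, and $V$ the
difference of two samples from $\widetilde\nu$, where all four samples are
built from independent digits. Set $Z_t=U+tV$. This is the difference of two
independent samples from $\pi_t(\widetilde\mu\times\widetilde\nu)$, so the
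quantity to be estimated is
\[
c(t,r)=\PP(|Z_t|\leq r).
\]
Since $V$ is symmetric, $c(-t,r)=c(t,r)$. It is therefore enough to fix $a>0$
and prove the bound uniformly for $t$ in
\[
J=[a,Na).
\]
Put $b=1+Na$, so that $|Z_t|\leq b$ for $t\in J$. Fix also $\sigma$ with
$s<\sigma<\min\{1,\alpha+\beta\}$.

\subsection{Averaging over slopes}

\begin{lem}\label{lem:average}
$\int_J\EE|Z_t|^{-\sigma}\,dt<\infty$.
\end{lem}

\begin{proof}
Given one of the two samples defining $U$, the event $|U|\leq M^{-k}$ leaves at
most four possibilities for the first $k$ digits of the other. Each has
probability at most $M^{-\alpha k}$. Thus $\PP(|U|\leq r)=O(r^\alpha)$, and
likewise $\PP(|V|\leq r)=O(r^\beta)$. By independence,
$\PP(\|(U,V)\|\leq r)=O(r^{\alpha+\beta})$, and therefore
$\EE\|(U,V)\|^{-\sigma}<\infty$.

By Tonelli's theorem it remains to check that
\[
\int_J|u+tv|^{-\sigma}\,dt=O(\|(u,v)\|^{-\sigma})
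\qquad\text{for }(u,v)\neq(0,0).
\]
By homogeneity we may assume $\|(u,v)\|=1$. If $|v|\leq1/(2b)$, then $|u|=1$
and $|u+tv|\geq1/2$ on $J$. Otherwise, the substitution $z=u+tv$ bounds the
integral by $2b\int_{-b}^b|z|^{-\sigma}dz$, which is finite because $\sigma<1$.
\end{proof}

\subsection{Passing from one scale to the next}

Let $k\geq1$ be an integer, to be chosen later, and let $\delta=M^{-k}$. For
$t\in J$ there is a unique integer $l=l(t)$ such that
\[
Rt:=tM^kN^{-l}
\]
belongs to $J$, and $l\geq0$. In the coordinate $\log_N(t/a)\in[0,1)$, the map
$R$ is rotation by the irrational number $k\log M/\log N$.

\begin{lem}\label{lem:submult}
For $t\in J$ and $0<r\leq1$,
\[
c(t,\delta r)\leq4\,c(t,3b\delta)\,c(Rt,r).
\]
\end{lem}

\begin{proof}
Split the series defining $U$ after $k$ terms, and the one defining $V$ after
$l$ terms:
\[
U=U_0+M^{-k}U',\qquad V=V_0+N^{-l}V'.
\]
The pair $(U',V')$ is independent of $(U_0,V_0)$ and has the law of $(U,V)$.
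Since $tN^{-l}=\delta\,Rt$, we obtain
\[
Z_t=S+\delta Z',\qquad\text{where }S=U_0+tV_0,\quad Z'=U'+(Rt)V'.
\]
Here $Z'$ is independent of $S$, has the law of $Z_{Rt}$, and satisfies
$|Z'|\leq b$.

If $|Z_t|\leq\delta r$, then $|S|\leq2b\delta$ and $|Z'+S/\delta|\leq r$.
Conditioning on $S$ and applying Lemma~\ref{lem:shift} to $Z'$, we get
\[
c(t,\delta r)\leq\PP(|S|\leq2b\delta)\cdot4\,c(Rt,r).
\]
Finally, $|S|\leq2b\delta$ implies $|Z_t|\leq3b\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bernoulli}}

Define
\[
f(t)=4\,\EE\min\big\{1,(3b\delta/|Z_t|)^\sigma\big\},
\]
where the minimum is $1$ when $Z_t=0$. Then $f(t)\geq4c(t,3b\delta)$, and $f$
is continuous on $\overline J$ by dominated convergence. By
Lemma~\ref{lem:average},
\[
\int_0^1f(aN^u)\,du=\int_Jf(t)\,\frac{dt}{t\log N}=O(\delta^\sigma),
\]
with a constant that does not depend on $k$. As $\sigma>s$, we can now fix $k$
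so large that this integral is less than $\delta^s$.

Apply Lemma~\ref{lem:submult} $j$ times, and then the inequality of arithmetic
and geometric means:
\[
c(t,\delta^j)\leq\prod_{i=0}^{j-1}f(R^it)
\leq\bigg(\frac1j\sum_{i=0}^{j-1}f(R^it)\bigg)^{j}.
\]
By Theorem~\ref{thm:weyl}, there is a $j_0$ such that the average on the right
is at most $\delta^s$ for all $j\geq j_0$ and all $t\in J$. (This is our only
use of irrationality.) Hence $c(t,\delta^j)\leq\delta^{js}$ for $j\geq j_0$.
Since $c(t,r)$ is non-decreasing in $r$ and at most $1$, it follows that
$c(t,r)=O(r^s)$ uniformly on $J$. \qed

\section{Products of invariant measures and Furstenberg's conjecture}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:correlation}}

Write $\alpha=\alpha(\mu)$ and $\beta=\alpha(\nu)$, the latter defined in base
$n$. The ball $B_r(x,y)$ contains $\DD_{m^k}(x)\times\DD_{n^l}(y)$, where $k,l$
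are the least integers with $m^{-k},n^{-l}\leq r$. So by Theorem~\ref{thm:smb},
\[
\overline{\dim}(\theta,(x,y))\leq h^\mu(x)+h^\nu(y)\qquad\theta\text{-a.e.},
\]
and \eqref{eq:local} gives $\dim_*\theta\leq\alpha+\beta$. We can therefore
choose $0<\tau<\e/2$ with
\[
s+4\tau<\min\{1,\alpha+\beta\}.
\]

Apply Proposition~\ref{prop:domination} to $\mu$ and to $\nu$, with $\tau$ in
place of $\e$. We obtain sets $A,A'$ and Bernoulli measures
$\widetilde\mu,\widetilde\nu$ with exponents $\alpha,\beta$. Their bases $M,N$
are powers of $m,n$, so $\log M/\log N\notin\mathbb{Q}$. Let $G=A\times A'$ and
$\widetilde\theta=\widetilde\mu\times\widetilde\nu$. Then $\theta(G)>1-\e$.

The claimed bound is trivial for $r>1$, so let $0<r\leq1$. Partition $[0,1)^2$
into rectangles $Q$, each the product of an $M$-adic interval of length in
$(r/M,r]$ and an $N$-adic interval of length in $(r/N,r]$. By
Proposition~\ref{prop:domination},
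\[
\theta(G\cap Q)\leq O(r^{-2\tau})\,\widetilde\theta(\overline Q).
\]
Call a pair $(Q,Q')$ \emph{close} if $|\pi_tz-\pi_tz'|\leq r$ for some
$(z,z')\in Q\times Q'$. For such a pair, $|\pi_tz-\pi_tz'|\leq(3+2|t|)r$ on all
of $\overline Q\times\overline{Q'}$. No point of $\RR^4$ lies in more than $16$
of the sets $\overline Q\times\overline{Q'}$. Consequently
\begin{align*}
C\big(\pi_t(\theta|_G),r\big)
&\leq\sum_{(Q,Q')\text{ close}}\theta(G\cap Q)\,\theta(G\cap Q')\\
&\leq O(r^{-4\tau})\sum_{(Q,Q')\text{ close}}
\widetilde\theta(\overline Q)\,\widetilde\theta(\overline{Q'})\\
&\leq O(r^{-4\tau})\,C\big(\pi_t\widetilde\theta,(3+2|t|)r\big).
\end{align*}
By Proposition~\ref{prop:bernoulli} with $s+4\tau$ in place of $s$, the last
expression is $O(r^s)$, uniformly for $t\in\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix $t\neq0$ and let $\gamma=\min\{1,\dim_*\theta\}$. Suppose that
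$\pi_t\theta(E)>0$ and $0<s<\gamma$. Theorem~\ref{thm:correlation} with
$\e=\pi_t\theta(E)$ gives a set $G$ for which $\pi_t(\theta|_G)$ gives $E$
positive mass, and Lemma~\ref{lem:energy} then shows that $\dim E\geq s$. Hence
$\dim_*\pi_t\theta\geq\gamma$; when $\gamma=0$ this is trivial.

In the other direction,
$\pi_t\theta(B_{(1+|t|)r}(\pi_tz))\geq\theta(B_r(z))$. Thus the lower and upper
local dimensions of $\pi_t\theta$ at $\pi_tz$ are at most those of $\theta$ at
$z$. They are also at most $1$ almost everywhere. By \eqref{eq:local},
$\dim_*\pi_t\theta\leq\gamma$.

If $\mu$ and $\nu$ are exact dimensional, then so is $\theta$, with
$\dim\theta=\dim\mu+\dim\nu$, because balls in $\RR^2$ are products of balls.
The preceding paragraph now gives $\overline{\dim}(\pi_t\theta,\cdot)\leq\gamma$
almost everywhere, while \eqref{eq:local} gives
$\underline{\dim}(\pi_t\theta,\cdot)\geq\gamma$ almost everywhere. So
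$\pi_t\theta$ is exact dimensional, of dimension $\gamma$. \qed

\subsection{Proof of Corollary \ref{cor:sets}}

We pass from sets to measures as in \cite{HS}, using two classical facts.
First, the Hausdorff and box dimensions of $X$ both equal its topological
entropy divided by $\log m$ \cite[Proposition III.1]{Furstenberg}. Second, $X$
carries an ergodic measure $\mu$ whose entropy equals this topological entropy
\cite[Chapter 8]{Walters}, and an ergodic $T_m$-invariant measure is exact
dimensional, with dimension equal to its entropy divided by $\log m$. Thus
$\dim\mu=\dim X$. Choose $\nu$ on $Y$ in the same way and let
$\theta=\mu\times\nu$. Since the box dimension of a product is at most the sum
of the box dimensions,
\[
\dim X+\dim Y=\dim\theta\leq\dim(X\times Y)\leq\dim X+\dim Y .
\]

The set $X+tY$ is a Lipschitz image of $X\times Y$ in the line, so
$\dim(X+tY)\leq\min\{1,\dim\theta\}$. It has full $\pi_t\theta$-measure, so
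Theorem~\ref{thm:main} gives the reverse inequality. For the last assertion,
choose $s$ with $\sigma<s<\min\{1,\dim\theta\}$ and apply
Theorem~\ref{thm:correlation} with $\e=1/2$. Lemma~\ref{lem:energy} yields
$\HH^\sigma_\infty(X+tY)\geq1/(4K')$, with $K'$ independent of $t\in\Lambda$.
\qed

\begin{thebibliography}{99}

\bibitem{Austin}
T.~Austin, \emph{A new dynamical proof of the Shmerkin--Wu theorem},
J. Mod. Dyn. \textbf{18} (2022); arXiv:2009.01292.

\bibitem{Falconer}
K.~Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.

\bibitem{Furstenberg}
H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a
problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967),
1--49.

\bibitem{GSSY}
D.~Galicer, S.~Saglietti, P.~Shmerkin and A.~Yavicoli, \emph{$L^q$ dimensions
and projections of random measures}, Nonlinearity \textbf{29} (2016);
arXiv:1504.04893.

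\bibitem{GMR}
D.~Glasscock, J.~Moreira and F.~K.~Richter, \emph{A combinatorial proof of a
sumset conjecture of Furstenberg}, Combinatorica \textbf{43} (2023);
arXiv:2107.10605.

\bibitem{HS}
M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of
fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059;
arXiv:0910.1956.

\bibitem{JR}
T.~Jordan and A.~Rapaport, \emph{Dimension of ergodic measures projected onto
self-similar sets with overlaps}, Proc. London Math. Soc. (3) \textbf{122}
(2021); arXiv:1908.00271.

\bibitem{Kaufman}
R.~Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika
\textbf{15} (1968), 153--155.

\bibitem{KN}
L.~Kuipers and H.~Niederreiter, \emph{Uniform distribution of sequences},
Wiley, 1974.

\bibitem{NPS}
F.~Nazarov, Y.~Peres and P.~Shmerkin, \emph{Convolutions of Cantor measures
without resonance}, Israel J. Math. \textbf{187} (2012), 93--116;
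arXiv:0905.3850.

\bibitem{Parry}
W.~Parry, \emph{Topics in ergodic theory}, Cambridge University Press, 1981.

\bibitem{PS}
Y.~Peres and P.~Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory
Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{PSol}
Y.~Peres and B.~Solomyak, \emph{Existence of $L^q$ dimensions and entropy
dimension for self-conformal measures}, Indiana Univ. Math. J. \textbf{49}
(2000), 1603--1621.

\bibitem{Shmerkin}
P.~Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar
measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189}
(2019), 319--391.

\bibitem{Walters}
P.~Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\bibitem{Wu}
M.~Wu, \emph{A proof of Furstenberg's conjecture on the intersections of
$\times p$- and $\times q$-invariant sets}, Ann. of Math. (2) \textbf{189}
(2019), 707--751.

\end{thebibliography}

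\end{document}
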